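\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\tY}{\widetilde{\mathcal Y}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
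\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\title[Higher K-theory of weighted blowups]{Higher K-theory of weighted blowups and a converse to the blowup formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present the graded ring $K_*$ of a regular weighted blowup of an arbitrary algebraic stack, classical or derived. Arena, Cela, Landi and Pernice had computed $K_0$ for smooth stacks with the resolution property over an algebraically closed field. The formula holds for every additive invariant and extends to weighted flips.

We also show that regularity of the center is necessary. Over a Noetherian ring, a center is regular if and only if its blowup square is cartesian in K-theory after adding one normal coordinate and making any flat base change. For ordinary blowups this is a converse to Thomason's theorem.
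\end{abstract}

\maketitle

\section{Introduction}

A blowup modifies a space only over its center, so one expects its invariants to be determined by the ambient space, the center and the normal data. For regularly embedded centers this expectation is correct. The Grothendieck ring is treated in \cite[Expos\'e VII]{SGA6}, the higher K-groups in \cite{Tho93}, and the derived category in \cite{Orl92}. Extensions to stacks and to derived stacks are given in \cite{BS20} and \cite{Kha20}.

Weighted blowups \cite{QR}, which underlie the resolution algorithm of \cite{ATW24}, replace the powers of an ideal by a more general filtration. A \emph{weighted center} on an algebraic stack $\cY$ is a multiplicative filtration $\cO_\cY=I_0\supseteq I_1\supseteq\cdots$ by quasi-coherent ideals such that the algebra $\bigoplus I_n$ is of finite type. Put $\cX=V(I_1)$. The stack-theoretic Proj of $\bigoplus I_n$ is the weighted blowup $\tY$, and that of $\bigoplus I_n/I_{n+1}$ is the exceptional divisor $\tX$. They form a commutative square
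\begin{equation}\label{eq:square}
\begin{tikzcd}
\tX\arrow[r,"j"]\arrow[d,"g"']&\tY\arrow[d,"f"]\\
\cX\arrow[r,"i"]&\cY .
\end{tikzcd}
\end{equation}
The center is \emph{regular}, with weights $w_1,\dots,w_d>0$, if smooth-locally there is a Koszul-regular sequence $h_1,\dots,h_d$ such that $I_n$ is generated by the monomials $\prod h_k^{a_k}$ with $\sum a_kw_k\ge n$. Neither $\cX$ nor $\cY$ has to be smooth, or even reduced. The derived version is Definition~\ref{def:center}.

For smooth $\cX$ and $\cY$, the Chow ring of a regular weighted blowup was found in \cite{AO25}. For quasi-compact classical stacks, Li \cite{Li25} constructed a semiorthogonal decomposition of $\Perf(\tY)$, which determines the K-groups additively. The ring $K_0(\tY)$ was computed by Arena, Cela, Landi and Pernice \cite[Theorem 1.1]{ACLP26}. They assume that $\cX$ and $\cY$ are smooth and of finite type over an algebraically closed field, with affine stabilizers and the resolution property.

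Our first result removes all of these assumptions and describes the ring in all degrees. Let $K$ denote nonconnective K-theory of perfect complexes. Let
\[
p=\lambda_{-1}^{\Gm}(\cN^\vee)\in K_0(\cX)[t^{\pm1}]
\]
be the Euler class of the weighted conormal bundle. A Laurent polynomial over $K_*(\cX)$ gives a class on $\tX$ by means of $g^*$ and $t\mapsto[\cO(1)]$.

\begin{Thm}\label{thm:main}
Let $\cY$ be any algebraic stack, classical or derived, with a regular weighted center. Consider the graded ring, with componentwise product,
\[
\Lambda_*=\{(\beta,a)\in K_*(\cY)\times K_*(\cX)[t^{\pm1}]\ :\ i^*\beta=a(1)\}.
\]
\begin{enumerate}
\item The map
\[
\rho:\Lambda_*\longrightarrow K_*(\tY),\qquad
\rho(\beta,a)=f^*\beta+j_*\Big(\frac{a-a(1)}{1-t}\Big),
\]
is a ring homomorphism, and the sequence of graded groups
\[
0\longrightarrow K_*(\cX)[t^{\pm1}]\xrightarrow{\ a\mapsto(i_*a(1),\,pa)\ }\Lambda_*\xrightarrow{\ \rho\ }K_*(\tY)\longrightarrow0
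\]
is split exact. In particular, as graded rings,
\[
K_*(\tY)\simeq\frac{K_*(\cY)\times_{K_*(\cX)}K_*(\cX)[t^{\pm1}]}{\{(i_*a(1),\,pa)\ :\ a\in K_*(\cX)[t^{\pm1}]\}}.
\]
\item The functor $K$ takes \eqref{eq:square} to a cartesian square of spectra.
\end{enumerate}
The same holds for every additive invariant, assumed multiplicative in the statements about products. Examples are connective K-theory, $KH$, $\THH$ and $\TC$.
\end{Thm}

Remark~\ref{rmk:compare} recovers the presentation of \cite{ACLP26}. The proof there uses homotopy invariance and the comparison with coherent sheaves, and both fail for singular stacks. We instead identify $\Lambda_*$ with the equivariant K-theory of the deformation to the weighted normal cone. The argument treats positive and negative weights symmetrically, so it also computes the change of the K-theory ring under a weighted flip (Theorem~\ref{thm:flip}).

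The only hypothesis left is regularity of the center. Statement (2) makes sense for every center, and when it holds we say that the center \emph{satisfies K-descent}. Our second result shows that the hypothesis is necessary once one normal coordinate is added. Given a center $I_\bullet$ on $\Spec A$, let $I^+_\bullet$ be the center on $\Spec A[z]$ with $I_n^+=\sum_{m=0}^n I_{n-m}z^mA[z]$.

\begin{Thm}\label{thm:converse}
Let $A$ be a Noetherian ring and let $I_\bullet$ be any weighted center on $\Spec A$. The following are equivalent.
\begin{enumerate}
\item[(a)] The center is regular locally on $\Spec A$.
\item[(b)] The center $I_\bullet^+$ satisfies K-descent after every flat base change $A\to A'$.
\item[(c)] The center $I^+_\bullet$ satisfies K-descent after the base change $A\to A[\epsilon]/(\epsilon^2)$.
\end{enumerate}
If $A$ is a $\mathbb Q$-algebra, they are also equivalent to K-descent for $I_\bullet^+$ itself.
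\end{Thm}

Since regularity is smooth-local, this also characterizes regular centers on locally Noetherian stacks. For an ideal $I$ it says that the blowup square of $(I,z)\subset A[\epsilon,z]/(\epsilon^2)$ is cartesian in K-theory exactly when $I$ is a local complete intersection ideal. Failures of descent for blowups are well known, and they are the reason for the infinitesimal thickenings in \cite{KST18}. We know of no earlier converse to Thomason's theorem. The variable $z$ cannot be omitted for weighted centers (Example~\ref{ex:z}). We do not know whether it can be omitted for ordinary blowups, or whether $\epsilon$ is needed outside characteristic zero.

The failure for nonregular centers is invisible to truncating invariants in the sense of \cite{LT19}, such as $KH$ and the fiber of $K\to\TC$. The following complement is used for the last assertion of Theorem~\ref{thm:converse}. For ordinary blowups it is a case of \cite[Theorem E]{LT19}.

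\begin{Prop}\label{prop:trunc}
For any weighted center on a Noetherian scheme, every truncating invariant takes \eqref{eq:square} to a cartesian square.
\end{Prop}

As applications of Theorem~\ref{thm:main}, we compute the whole K-theory ring of $\overline{\mathcal M}_{1,2}$ over any base on which $6$ is invertible, and the class of the tangent complex of $f$.

\subsection{Outline of the paper}
In \S\ref{sec:basics} we describe weighted blowups through $\Gm$-cobordisms. In \S\ref{sec:windows} we prove a window theorem over an arbitrary base and deduce the formula for flips. Theorem~\ref{thm:main} and Keel's formula are proved in \S\ref{sec:blowup}. Proposition~\ref{prop:trunc} and Theorem~\ref{thm:converse} are proved in \S\ref{sec:converse}, and \S\ref{sec:applications} contains the applications.

\subsection{Conventions}
Stacks are derived algebraic stacks, locally modeled on animated rings, unless they are called classical. Pullbacks, pushforwards, tensor products and fiber products of stacks are derived. We write $S\dq(a_1,\dots,a_d)$ for the derived quotient, whose underlying module is the Koszul complex, and use the same notation for modules.

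We identify objects over $B\Gm$ with $\Z$-graded objects. In the proofs, \emph{degree} refers to this grading. In particular, \emph{bounded above} means zero in all large degrees, and imposes no condition on homological amplitude. The sheaf $\cO(1)$ corresponds to the shift $S(1)_n=S_{n+1}$, and $t=[\cO(1)]$. We write $G\langle n\rangle$ for $G$ placed in degree $n$, so that $[G\langle n\rangle]=t^{-n}[G]$.

\section{Basics on Cobordisms and Additive Invariants}\label{sec:basics}

\subsection{Cobordisms}
The following is a relative form of W\l odarczyk's birational cobordisms \cite{Wlo00}.

\begin{Def}
Let $\cX$ be a closed substack of $\cB$ and put $\cZ=\cX\times B\Gm$. A \emph{cobordism} over $\cB$ is a cartesian square of closed immersions
\[
\begin{tikzcd}
\cZ\arrow[r,"\sigma_+"]\arrow[d,"\sigma_-"']&\cS_+\arrow[d,"\iota_+"]\\
\cS_-\arrow[r,"\iota_-"]&\cW
\end{tikzcd}
\]
of stacks affine over $\cB\times B\Gm$, such that the graded algebra of $\cS_+$ lives in degrees $\ge0$, that of $\cS_-$ lives in degrees $\le0$, and $\sigma_\pm$ are equivalences in degree $0$.

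It is \emph{positively regular}, with weights $w_1,\dots,w_d>0$, if smooth-locally on $\cB$ the stack $\cS_-$ is either empty or the derived zero locus in $\cW$ of homogeneous elements $x_1,\dots,x_d$ of degrees $w_1,\dots,w_d$. Reversing the grading and exchanging $\cS_\pm$ defines \emph{negatively regular} cobordisms.
\end{Def}

The inclusions of the degree zero parts give retractions $\pi_\pm:\cS_\pm\to\cZ$ of $\sigma_\pm$. We set
\[
\cY_\pm=\cW\smallsetminus\cS_\mp,\qquad \cP_\pm=\cS_\pm\smallsetminus\cZ,\qquad j_\pm:\cP_\pm\hookrightarrow\cY_\pm .
\]
In the positively regular case $\cN_+^\vee=\mathbb L_{\cZ/\cS_+}[-1]$ is a graded vector bundle on $\cX$, locally $\bigoplus\cO\langle w_k\rangle$. Its Euler class is
\[
p_+=\sum_k(-1)^k\big[\textstyle\bigwedge^k\cN_+^\vee\big]\in K_0(\cX)[t^{\pm1}].
\]
The class $p_-$ is defined symmetrically. If the cobordism is regular on both sides, we call the passage from $\cY_-$ to $\cY_+$ a \emph{weighted flip}. The basic example is the quotient of a vector bundle by a linear $\Gm$-action with nonzero weights of both signs.

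\subsection{Weighted Blowups}\label{sub:blowups}
Let $I_\bullet$ be any weighted center on a classical stack $\cY$. Put $I_n=\cO_\cY$ for $n<0$, let $R=\bigoplus_{n\in\Z}I_n$ be the extended Rees algebra, and let $s\in R_{-1}$ be the element $1$. The graded algebras
\[
R,\qquad C=R/s=\bigoplus I_n/I_{n+1},\qquad R/(R_{>0})=\cO_\cX[s]
\]
define $\cW$, $\cS_+$ and $\cS_-$ respectively. As $s$ is a nonzerodivisor on $R$ and on $\cO_\cX[s]$, this is a negatively regular cobordism over $\cY$. It satisfies
\begin{equation}\label{eq:dictionary}
(\cY_-,\cP_-)=(\cY,\cX),\qquad(\cY_+,\cP_+)=(\tY,\tX),\qquad p_-=1-t .
\end{equation}
For the origin of $\mathbb A^d_\Z$ with weights $w_k$ one has $R=\Z[s,x_1,\dots,x_d]$, where $\deg x_k=w_k$ and the $k$-th coordinate of $\mathbb A^d$ maps to $s^{w_k}x_k$. We call this cobordism the \emph{model}.

\begin{Def}\label{def:center}
A \emph{regular weighted center} on a derived stack $\cY$ is a cobordism over $\cY$, with an element $s$ of degree $-1$ cutting out $\cS_+$, which is smooth-locally the pullback of the model along a map $h=(h_1,\dots,h_d):\Spec A\to\mathbb A^d_\Z$.
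\end{Def}

There is no condition on $h$. Such a cobordism is regular on both sides. The first and last identities in \eqref{eq:dictionary} still hold, and we take the second as a definition. We put $\cN=\cN_+$ and $p=p_+$.

Denote the pulled back algebra by $R^h$. Since $R^h\dq s=(A\dq h)[x_1,\dots,x_d]$, there are cofiber sequences
\begin{equation}\label{eq:rees}
R^h_{n+1}\xrightarrow{\ s\ }R^h_n\longrightarrow(A\dq h)[x_1,\dots,x_d]_n .
\end{equation}
Together with $R^h[s^{-1}]=A[s^{\pm1}]$, they give $R^h_n=A$ for $n\le0$. Suppose that $A$ and $A\dq h$ are discrete. By induction each $R^h_{n+1}$ is connective and is the fiber of a map of discrete modules. Hence it is discrete and $s$ is injective on it. Its image in $A$ is generated by the monomials in $h$ of weight at least $n+1$. Thus $R^h$ is the extended Rees algebra (compare \cite[Proposition 5.2.2]{QR}), and Definition~\ref{def:center} includes the classical regular centers.

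\subsection{Additive Invariants}
An \emph{additive invariant} is a functor $E$ from small idempotent complete stable $\infty$-categories to spectra which takes semiorthogonal decompositions to direct sums. It need not preserve filtered colimits. It is \emph{multiplicative} if it is lax symmetric monoidal. Write $E(\cT)=E(\Perf\cT)$. Since $E$ is additive on cofiber sequences of exact functors, $E_*(\cT)$ is a $K_0(\cT)$-module.

Let $\cT$ be one of $\cW,\cS_\pm,\cZ$. For $F\in\Perf(\cT)$ write $F|_\cZ=\bigoplus_nF^{[n]}\langle n\rangle$ with $F^{[n]}\in\Perf(\cX)$. The \emph{weights} of $F$ are the integers $n$ with $F^{[n]}\neq0$. Let $\Perf(\cT)_{[a,b]}$ be the thick subcategory of complexes with weights in $[a,b]$, and set
\[
E^b(\cT)=\colim_nE\big(\Perf(\cT)_{[-n,n]}\big).
\]
Then $E^b_*(\cZ)=E_*(\cX)[t^{\pm1}]$. Weights add under tensor products, so for multiplicative $E$ the groups $E_*^b(\cT)$ are rings and restrictions are ring homomorphisms. If $\cX$ is quasi-compact, then $K^b(\cT)=K(\cT)$.

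\section{Windows and the K-theory of Weighted Flips}\label{sec:windows}

In this section we fix a positively regular cobordism and put $w=\sum w_k$. The method is that of window categories \cite{Seg11,HL15,BFK19,Yeu20}. Versions of Propositions~\ref{prop:window} and~\ref{prop:sod} for derived stacks, under finiteness hypotheses and in characteristic zero, are due to Halpern-Leistner \cite{HL20}. We give direct proofs, because we need an arbitrary base.

\subsection{Complexes on the Strata}

\begin{Lemma}\label{lem:strata}
For any cobordism, let $M\in\Perf(\cS_-)_{[a,b]}$.
\begin{enumerate}
\item The underlying graded module satisfies $M_n=0$ for $n>b$.
\item For $G\in\Perf(\cX)$, the map $\Map(M,\pi_-^*G\langle a\rangle)\to\Map(M^{[a]},G)$ is an equivalence.
\end{enumerate}
Moreover, $\pi_\pm^*$ and $\sigma_\pm^*$ are inverse equivalences between $E^b(\cZ)$ and $E^b(\cS_\pm)$.
\end{Lemma}

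\begin{proof}
The algebra of $\cS_-$ lives in degrees $\le0$, so a perfect module is locally bounded above. If $M_n=0$ for $n>m$, the bar construction shows that $M_m\to M^{[m]}$ is an equivalence. Descending induction gives (1). It also shows that a perfect complex without weights is zero.

For $G,G'\in\Perf(\cX)$, adjunction gives
\[
\Map(\pi_-^*G'\langle n\rangle,\pi_-^*G\langle m\rangle)\simeq
\begin{cases}\Map(G',G)&n=m,\\0&n>m.\end{cases}
\]
On $\Perf(\cS_-)_{[a,b]}$, the functor $M\mapsto M_b=M^{[b]}$ is therefore right adjoint to the fully faithful functor $G\mapsto\pi_-^*G\langle b\rangle$. Its kernel is $\Perf(\cS_-)_{[a,b-1]}$. By induction the categories $\pi_-^*\Perf(\cX)\langle n\rangle$, for $a\le n\le b$, form a semiorthogonal decomposition. This proves the last assertion for $\cS_-$, and the case of $\cS_+$ is symmetric. It also reduces (2) to the displayed formula.
\end{proof}

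The functor $\iota_{-*}$ preserves perfect complexes, since $\cO_{\cS_-}$ is locally a Koszul complex. For $N\in\Perf(\cZ)$, base change and the projection formula give
\begin{equation}\label{eq:basechange}
\iota_+^*\iota_{-*}\pi_-^*N\simeq\sigma_{+*}N\simeq\pi_+^*N\otimes\sigma_{+*}\cO_\cZ .
\end{equation}
Hence $(\iota_{-*}\pi_-^*N)|_\cZ\simeq N\otimes\cK$, where $\cK=\sigma_+^*\sigma_{+*}\cO_\cZ$. Under this identification the counit of $\iota_-^*\dashv\iota_{-*}$ restricts to the map induced by the augmentation $\cK\to\cO_\cZ$.

\begin{Lemma}\label{lem:euler}
The complex $\cK$ has weights in $[0,w]$, its augmentation is an equivalence in degree $0$, and $[\cK]=p_+$.
\end{Lemma}

\begin{proof}
Locally $\cZ$ is cut out in $\cS_+$ by the $x_k$. So the augmented algebra $\cK$ is locally
\[
\cO_\cZ\otimes_\Z(\Z\otimes_{\Z[x]}\Z)=\operatorname{LSym}\big(\textstyle\bigoplus_k\cO\langle w_k\rangle[1]\big),
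\]
which proves the first two claims. Globally, the derived powers of the augmentation ideal filter $\cK$ with graded pieces $\operatorname{LSym}^k(\cN_+^\vee[1])=(\bigwedge^k\cN_+^\vee)[k]$; see \cite{Qui70}. The local description shows that this filtration is finite. If $\cX$ is classical, one may use the Postnikov filtration instead.
\end{proof}

\subsection{The Window Theorem}

\begin{Prop}\label{prop:window}
For each $a\in\Z$, the restriction $\Perf(\cW)_{[a,a+w-1]}\to\Perf(\cY_+)$ is an equivalence.
\end{Prop}

\begin{proof}
Both sides satisfy smooth descent on $\cB$, and the claim is clear where $\cS_-$ is empty. We may thus assume that $\cW=[\Spec R/\Gm]$ and that $\cS_-$ is given by $R\dq(x_1,\dots,x_d)$.

Let $F,F'$ have weights in $[a,a+w-1]$ and put $H=F^\vee\otimes F'$. Full faithfulness amounts to the vanishing of the degree zero part of the local cohomology
\[
R\Gamma_{(x)}H=\colim_m\,H\otimes\big(R\dq(x_1^m,\dots,x_d^m)\big)^\vee .
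\]
Each dual Koszul complex here has a finite filtration with graded pieces $(R\dq x)(n)[-d]$, where $n=\sum m_kw_k$ and $1\le m_k\le m$. In particular $n\ge w$. Such a piece contributes $(\iota_-^*H)_n[-d]$ in degree zero. This vanishes by Lemma~\ref{lem:strata}(1), since $H$ has weights at most $w-1$.

The open immersion $\cY_+\to\cW$ is quasi-compact, so its pushforward is conservative and preserves colimits. The $\cO(n)$ are therefore compact generators on $\cY_+$, and they generate $\Perf(\cY_+)$ as a thick subcategory. The Koszul complex of the $x_k$ vanishes on $\cY_+$. Its extreme terms are $\cO$ and $\cO(-w)$, and the twists in its other terms lie strictly between these. So any $w$ consecutive twists generate. The essential image of our fully faithful functor is thick and contains $\cO(-a),\dots,\cO(-a-w+1)$, hence it is everything.
\end{proof}

\begin{Prop}\label{prop:sod}
If $b\ge a+w$, the functor $\Phi_a(G)=\iota_{-*}\pi_-^*G\langle a\rangle$ embeds $\Perf(\cX)$ in $\Perf(\cW)_{[a,b]}$. Its image and $\Perf(\cW)_{[a+1,b]}$ form a semiorthogonal decomposition.
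\end{Prop}

\begin{proof}
By Lemma~\ref{lem:euler}, $\Phi_a(G)$ has weights in $[a,a+w]$. For $F\in\Perf(\cW)_{[a,b]}$, Lemma~\ref{lem:strata}(2) gives
\[
\Map(F,\Phi_aG)\simeq\Map(\iota_-^*F,\pi_-^*G\langle a\rangle)\simeq\Map(F^{[a]},G).
\]
Thus $F\mapsto F^{[a]}$ is left adjoint to $\Phi_a$. The counit is an equivalence by Lemma~\ref{lem:euler}, and the kernel of the left adjoint is $\Perf(\cW)_{[a+1,b]}$.
\end{proof}

\subsection{The Exact Sequence of a Flip}
Let $E$ be an additive invariant. For $q\in E_*(\cX)[t^{\pm1}]$, we write $\bar q$ for the restriction of $\pi_\pm^*q$ to $\cP_\pm$. Part (3) below is in the spirit of Vezzosi and Vistoli \cite{VV03}, who recover the equivariant K-theory of a regular space as a fiber product over strata.

\begin{Prop}\label{prop:kirwan}
For a positively regular cobordism the following hold.
\begin{enumerate}
\item The sequence
\[
0\to E_*(\cX)[t^{\pm1}]\xrightarrow{\iota_{-*}\pi_-^*}E^b_*(\cW)\to E_*(\cY_+)\to0
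\]
is split exact. The class $\iota_{-*}\pi_-^*q$ restricts to $p_+q$ on $\cZ$ and to $j_{-*}\bar q$ on $\cY_-$.
\item The map $q\mapsto\bar q$ identifies $E_*(\cP_+)$ with $E_*(\cX)[t^{\pm1}]/(p_+)$.
\item The square of restrictions
\begin{equation}\label{eq:Wsquare}
\begin{tikzcd}
E^b(\cW)\arrow[r]\arrow[d]&E(\cY_+)\arrow[d]\\
E^b(\cS_+)\arrow[r]&E(\cP_+)
\end{tikzcd}
\end{equation}
is cartesian, and $E_*^b(\cW)\simeq E_*(\cY_+)\times_{E_*(\cP_+)}E_*(\cX)[t^{\pm1}]$.
\end{enumerate}
\end{Prop}

\begin{proof}
Iterating Proposition~\ref{prop:sod} gives
\[
E_*\big(\Perf(\cW)_{[a,b]}\big)\simeq\bigoplus_{n=a}^{b-w}E_*(\cX)\,t^{-n}\ \oplus\ E_*\big(\Perf(\cW)_{[b-w+1,b]}\big).
\]
Restriction to $\cY_+$ kills the copies of $E_*(\cX)$. It is an isomorphism on the last summand by Proposition~\ref{prop:window}. The resulting short exact sequences are compatible with enlarging $[a,b]$, and their colimit is the sequence in (1). Any fixed window splits it. The two restrictions are computed by Lemma~\ref{lem:euler} and by base change.

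Now apply (1) to the positively regular cobordism with total space $\cS_+$ and strata $\cS_+$ and $\cZ$. By Lemma~\ref{lem:strata} this gives (2). Both horizontal maps in \eqref{eq:Wsquare} are thus surjective on homotopy groups. By \eqref{eq:basechange}, the left vertical map induces an isomorphism between their kernels. This proves (3).
\end{proof}

\begin{Thm}\label{thm:flip}
For a weighted flip over any stack, there is a split exact sequence
\[
0\to E_*(\cX)[t^{\pm1}]\xrightarrow{q\mapsto(j_{-*}\bar q,\ p_+q)}E_*(\cY_-)\times_{E_*(\cP_-)}E_*(\cX)[t^{\pm1}]\xrightarrow{\ \rho\ }E_*(\cY_+)\to0 .
\]
One has $\rho(0,p_-q)=j_{+*}\bar q$, and $\rho(\beta|_{\cY_-},\beta|_\cX)=\beta|_{\cY_+}$ for $\beta\in E_*(\cB)$. If $E$ is multiplicative, then $\rho$ is a ring homomorphism.
\end{Thm}

\begin{proof}
Proposition~\ref{prop:kirwan}(3), with the grading reversed, identifies the middle term with $E^b_*(\cW)$ by restriction to $\cY_-$ and $\cZ$. Let $\rho$ be restriction to $\cY_+$. The sequence is then that of Proposition~\ref{prop:kirwan}(1). The two formulas come from restricting $\iota_{+*}\pi_+^*q$ and $\beta|_\cW$. Finally, restrictions are multiplicative.
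\end{proof}

\section{The K-theory Ring of a Regular Weighted Blowup}\label{sec:blowup}

\subsection{The Deformation to the Weighted Normal Cone}

\begin{Lemma}\label{lem:squares}
Consider a regular weighted center on any stack, or an arbitrary weighted center on a classical stack. An additive invariant $E$ takes \eqref{eq:square} to a cartesian square if and only if \eqref{eq:Wsquare} is cartesian.
\end{Lemma}

\begin{proof}
To a stack and a closed substack attach the fiber of the restriction map, using $E^b$ for $\cW,\cS_\pm,\cZ$. The maps of pairs
\[
(\cY,\cX)=(\cY_-,\cP_-)\longrightarrow(\cW,\cS_-)\longrightarrow(\cY,\cX)
\]
compose to the identity. The cobordism is negatively regular, so the first map induces an equivalence on fibers by Proposition~\ref{prop:kirwan}(3). Hence so does the second. Since $E^b(\cS_-)\simeq E^b(\cZ)\simeq E^b(\cS_+)$, the same is true of $(\cW,\cZ)\to(\cY,\cX)$ and then of $(\cW,\cS_+)\to(\cY,\cX)$. To conclude, factor $(\tY,\tX)\to(\cY,\cX)$ through $(\cW,\cS_+)$.
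\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Apply Theorem~\ref{thm:flip} with the identifications \eqref{eq:dictionary}. The element $s$ trivializes $\cO(1)$ on $\cY_-$, so $\bar a=a(1)$ on $\cP_-=\cX$. This gives the exact sequence and the multiplicativity of $\rho$. The formula for $\rho$ follows by writing
\[
(\beta,a)=(\beta,i^*\beta)+(0,(1-t)q),\qquad q=\frac{a-a(1)}{1-t}.
\]
Statement (2) follows from Lemma~\ref{lem:squares} and Proposition~\ref{prop:kirwan}(3).\qed

\begin{Rmk}\label{rmk:compare}
Identify $K_*(\cX)[t^{\pm1}]\oplus K_*(\cY)$ with $\Lambda_*$ by $[q,\beta]\mapsto(\beta,i^*\beta+(t-1)q)$, so that $\rho[q,\beta]=f^*\beta-j_*q$. Taking $a=\alpha\in K_*(\cX)$ and $a=(t-1)q$ in Theorem~\ref{thm:main} shows that $\ker\rho$ is spanned by the elements
\[
\Big[\frac{p-p(1)}{t-1}\,\alpha,\ i_*\alpha\Big]\qquad\text{and}\qquad[pq,0].
\]
On $K_0$ these are the relations of \cite[Theorem 1.1]{ACLP26}. The products are
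\[
[0,\beta][0,\beta']=[0,\beta\beta'],\quad[q,0][0,\beta]=[q\,i^*\beta,0],\quad[q,0][q',0]=[(t-1)qq',0].
\]
The last factor is printed as $1-t$ in loc.\ cit. That sign corresponds to reading $[q,0]$ as $j_*q$, whereas the relations read it as $-j_*q$.
\end{Rmk}

\subsection{Keel's Formula}

\begin{Cor}\label{cor:keel}
In Theorem~\ref{thm:main}, suppose that $i^*:K_*(\cY)\to K_*(\cX)$ is surjective. There is $Q\in K_0(\cY)[t^{\pm1}]$ with $Q(1)=i_*1$ and $i^*Q=p$, and for any such $Q$ we have
\[
K_*(\tY)\simeq\frac{K_*(\cY)[t^{\pm1}]}{((1-t)\ker i^*,\ Q)},\qquad t=[\cO(-\tX)].
\]
\end{Cor}

\begin{proof}
The ring map $K_*(\cY)[t^{\pm1}]\to\Lambda_*$, $b\mapsto(b(1),i^*b)$, is surjective, with kernel generated by $(1-t)\ker i^*$. The conditions on $Q$ say that it lifts $(i_*1,p)$. If $a=i^*b$, then $bQ$ lifts $(i_*a(1),pa)$ by the projection formula. So the image of $Q$ generates $\ker\rho$.
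\end{proof}

\section{Arbitrary Centers and the Converse}\label{sec:converse}

In this section centers are classical and need not be regular. The strategy of passing from K-theory to Hochschild homology in order to detect regularity goes back to \cite{CHW08}.

\subsection{Charts and Truncating Invariants}\label{sub:charts}
Suppose that a graded animated ring $S$ has a homogeneous unit of degree $n>0$. Then $\bigoplus_{a=0}^{n-1}S(a)$ is a compact generator, and
\begin{equation}\label{eq:morita}
\Perf([\Spec S/\Gm])\simeq\Perf(M(S)),\qquad M(S)=(S_{a-b})_{0\le a,b<n}.
\end{equation}
The associative ring $M(S)$ is connective, and it is discrete if $S$ is. Over an affine base, $\tY$ and $\tX$ have finite open covers all of whose intersections are of this form: invert products of the positive degree generators of $R$. Localizing invariants satisfy Zariski descent on these stacks. Indeed, their derived categories, also with supports, are generated by compact perfect complexes (twisted Koszul complexes over an affine base; see \cite[Theorem A]{HR17} in general).

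A localizing invariant $E$ is \emph{truncating} if $E(M)\simeq E(\pi_0M)$ for all connective associative ring spectra $M$. Such an invariant inverts quotients by nilpotent ideals and takes Milnor squares of associative rings to cartesian squares \cite[\S3]{LT19}. The invariant $K^{\mathrm{inv}}=\fib(K\to\TC)$ is truncating by \cite{DGM13}.

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
We compare with a derived blowup, following \cite{KST18,LT19}. We may assume $\cY=\Spec A$. Generators $h_k\in I_{w_k}$ of the Rees algebra give a map $R^h\to R$ which is surjective on $\pi_0$ and is an equivalence after inverting $s$. Theorem~\ref{thm:main}(2) applies to $R^h$, and $E(A\dq h)\simeq E(A/I_1)$. It remains to show that $E$ is cartesian on the square formed by the two blowups and their exceptional divisors.

By Zariski descent we may invert a nonempty product $x$ of the $x_k$. By \eqref{eq:morita} we may then pass to $\pi_0$. The square is now given by $S$, $S/s$, $S/\mathfrak k$ and $S/(\mathfrak k,s)$, where $S=\pi_0R^h[x^{-1}]$ and $\mathfrak k=\ker(S\to R[x^{-1}])$. As $S$ is Noetherian, a power of $s$ kills $\mathfrak k$. Hence $\mathfrak k\cap(s)$ is nilpotent. After dividing $S$ by this ideal we have a Milnor square, and it remains one on applying $M(-)$.
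\end{proof}

\subsection{From K-theory to Hochschild Homology}

\begin{Lemma}\label{lem:THH}
Consider a weighted center on a Noetherian affine scheme. Suppose that it satisfies K-descent after adjoining $\epsilon$ with $\epsilon^2=0$, or that the scheme is over $\mathbb Q$ and the center itself satisfies K-descent. Then $\THH$ takes \eqref{eq:square} to a cartesian square.
\end{Lemma}

\begin{proof}
Let $T$ be the total fiber of $\THH$ on \eqref{eq:square}. It is a cyclotomic spectrum, and by \S\ref{sub:charts} it is $m$-connective for some $m\in\Z$. We must show that $T=0$.

In the second case, Proposition~\ref{prop:trunc} for $K^{\mathrm{inv}}$ gives $\TC(T)=0$. Since $T$ is rational, $\TC(T)=T^{hS^1}$, and $T$ is the cofiber of a map $\Sigma^{-2}T^{hS^1}\to T^{hS^1}$. So $T=0$.

In the first case, the original square is a retract of the square with $\epsilon$ adjoined, so $K$ is cartesian on both. By \S\ref{sub:charts}, adjoining $\epsilon$ does not change $K^{\mathrm{inv}}$ of any of the four stacks. Hence it does not change the total fiber of $\TC$.

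Adjoining $\epsilon$ tensors $\THH$ with the cyclic bar construction of the pointed monoid $\{0,1,\epsilon\}$. By \cite{HM97} (see also \cite{Spe20}), the latter is $S^0\vee\bigvee_{n\ge1}B_n$ with
\[
B_n\simeq S^1_+\wedge_{C_n}S^{\mathbb R[C_n]-1},
\]
and the Frobenius at a prime $\ell$ sends the summand indexed by $n$ to the one indexed by $\ell n$. We conclude that $\TC(V)=0$, where $V=\bigoplus_{n\ge1}V_n$ and $V_n=T\otimes B_n$.

The spectrum $V_n$ is $(m+n-1)$-connective. The sum is therefore a product, and it commutes with the Tate constructions. The formula of \cite[\S II.4]{NS18} reads
\[
\TC(V)=\fib\Big(\varphi-\mathrm{can}:\prod_nV_n^{hS^1}\longrightarrow\prod_n(V_n^{tS^1})^\wedge\Big),
\]
where the hat denotes profinite completion. Since $V_n$ is induced from $C_n$, the spectrum $V_n^{tS^1}$ is a shift of the $C_n$-Tate construction of a bounded below spectrum. By \cite[Lemma I.2.6]{NS18} it is a limit of spectra killed by powers of $n$, so it is already complete. The fiber of $\mathrm{can}$ on the $n$-th factor is thus $\Sigma(V_n)_{hS^1}$.

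As $\varphi$ strictly increases $n$, the spectrum $\TC(V)$ has a complete descending filtration with these fibers as graded pieces. The first piece is $\Sigma T$, and the $n$-th is $(m+n)$-connective. Therefore $\pi_mT\simeq\pi_{m+1}\TC(V)=0$. By induction on $m$ we get $T=0$.
\end{proof}

\subsection{Passing to the Normal Cone}
Let $I_\bullet$ be a center on $\Spec A$, and let $R$ and $C=R/s$ be as in \S\ref{sub:blowups}. Choose homogeneous elements $x=(x_1,\dots,x_r)$ of positive degree which generate $R$ over $A[s]$. We write $\HH$ for derived Hochschild homology over $\Z$. For a graded ring it inherits a grading.

Descent for $I_\bullet$ controls one degree of a certain local cohomology module. The variable $z$ serves to control all nonnegative degrees at once.

\begin{Prop}\label{prop:cone}
If $\THH$ takes the blowup square of $I_\bullet^+$ to a cartesian square, then $\HH(C)\dq x$ is bounded above.
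\end{Prop}

\begin{proof}
The extended Rees algebra of $I^+_\bullet$ is $R[\zeta]$, where $\deg\zeta=1$ and $z=s\zeta$. By Lemma~\ref{lem:squares}, its square \eqref{eq:Wsquare} is cartesian for $\THH$. The superscripts $b$ can be dropped, since $\cX$ is affine and $\THH$ preserves filtered colimits. Applying $-\otimes_{\THH(\Z)}\Z$, we see that the square is cartesian for $\HH$.

The group $\Z$ acts on this square by twisting with $\cO(1)$. For a graded ring $S$, the modules $S(n)$ generate $\Perf([\Spec S/\Gm])$. Its Hochschild homology is therefore the realization of
\[
[q]\longmapsto\bigoplus_{n_0,\dots,n_q\in\Z}S_{n_1-n_0}\otimes S_{n_2-n_1}\otimes\dots\otimes S_{n_0-n_q}.
\]
Twisting translates all the indices. This permutes the summands freely, with quotient $(S^{\otimes(q+1)})_0$. So, naturally in $S$,
\[
\HH([\Spec S/\Gm])_{h\Z}\simeq\HH(S)_0 .
\]
Take homotopy orbits in our square, and compute its right column with the cover given by $x_1,\dots,x_r,\zeta$. Hochschild homology commutes with localization and with tensor products. Setting $N=\fib(\HH(R)\to\HH(C))$, we obtain
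\[
\big(R\Gamma_{(x)}N\otimes_\Z R\Gamma_{(\zeta)}\HH(\Z[\zeta])\big)_0=0 .
\]
For each $n\ge0$, the degree $-n$ part of the second factor has a shift of $\Z$ as a direct summand, generated by $\zeta^{-n-1}d\zeta$. Hence $(R\Gamma_{(x)}N)_n=0$ for all $n\ge0$. It follows that $N\dq x\simeq(R\Gamma_{(x)}N)\dq x$ is bounded above.

Let $H=\HH(\Z[s])$. It lives in degrees $\le0$ and $H_0=\Z$. Put $J=\fib(H\to\Z)$. Since $C=R\otimes_{\Z[s]}\Z$, we have $\HH(C)=\HH(R)\otimes_H\Z$ and $N=\HH(R)\otimes_HJ$. Consequently
\[
(N\dq x)\otimes_H\Z\simeq(\HH(C)\dq x)\otimes_\Z(J\otimes_H\Z).
\]
The left side is bounded above, by the bar construction. The degree $-1$ part of $J\otimes_H\Z$ is $H_{-1}=\Z s\oplus\Z\,ds[1]$. So a twist of $\HH(C)\dq x$ is a direct summand of the right side.
\end{proof}

\subsection{Hochschild Homology of Graded Algebras}
The cycles in the next proof are of the kind used by Avramov and Vigu\'e-Poirrier \cite{AV92} to detect smoothness. We need to control their degrees, and we cannot assume that $C$ is flat over $C_0$.

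\begin{Prop}\label{prop:poly}
Let $B$ be a Noetherian local ring with residue field $k$. Let $C$ be a finitely generated nonnegatively graded $B$-algebra with $C_0=B$, and put $D=C\otimes_Bk$. Suppose that
\[
\HH(D/k)\longrightarrow\HH(D/k)\otimes_Dk=k\otimes_Dk
\]
is zero on homotopy groups in all large degrees. Then $C$ is a polynomial ring over $B$ on homogeneous generators.
\end{Prop}

\begin{proof}
Choose homogeneous $y_1,\dots,y_d$ which minimally generate the $B$-module $C_{>0}/C_{>0}^2$. Then $B[y]\to C$ is surjective. Suppose that its kernel $\mathfrak a$ is nonzero, and let $\mathfrak n=\ker(B[y]\to k)$. By Nakayama's lemma there is a homogeneous $v\in\mathfrak a\smallsetminus\mathfrak{na}$, of some degree $e>0$. Its image $\bar v$ in $P=k[y]$ lies in $(y)^2$ by minimality, and it may be zero. Base change of $B[y]\to B[y]\dq v\to C$ gives maps of graded animated $k$-algebras
\[
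P\longrightarrow Q=P\dq\bar v\longrightarrow D .
\]
For $S\in\{P,Q,D\}$ write $\Tor^S_*=\pi_*(k\otimes_Sk)$. Its dual is the Yoneda algebra $\Ext_S^*=\Ext^*_S(k,k)$. We prove two claims.

\emph{Claim 1: the map $\Tor_*^Q\to\Tor_*^D$ is injective.}
The $y_i$ give a basis of $\Tor_1^S$ for all three algebras. Since $\Ext_P^*$ is the exterior algebra on $\Ext_P^1$, the ring map $\Ext^*_D\to\Ext^*_P$ is surjective. So $\Tor_*^P\to\Tor_*^D$ is injective.

For $S=Q,D$, the cofiber of $k\otimes_PS\to k$ is $2$-connective, with $\pi_2$ equal to $\pi_1(k\otimes_PS)$. Applying $-\otimes_Sk$ gives a natural exact sequence
\[
\Tor_2^P\longrightarrow\Tor_2^S\longrightarrow\pi_1(k\otimes_PS).
\]
The map from $\pi_1(k\otimes_PQ)=k$ to $\pi_1(k\otimes_PD)=\Tor_1^{B[y]}(k,C)=\mathfrak a/\mathfrak{na}$ sends a generator to $v$, so it is injective. A diagram chase now shows that $\Tor_2^Q\to\Tor_2^D$ is injective. Thus the image of $\Ext_D^*\to\Ext_Q^*$ contains $\Ext^1_Q$ and $\Ext^2_Q$.

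For $S=Q$ the cofiber above is $k[2]$. This defines $\chi\in\Ext^2_Q$ and exact sequences
\[
\Ext_Q^{n-2}\xrightarrow{\ \chi\ }\Ext_Q^n\longrightarrow\Ext_P^n .
\]
By induction on $n$, the algebra $\Ext_Q^*$ is generated by $\Ext_Q^1$ and $\chi$. Hence $\Ext_D^*\to\Ext_Q^*$ is surjective, which proves the claim.

\emph{Claim 2: the map $\HH_*(Q/k)\to\Tor_*^Q$ is nonzero in arbitrarily large degrees.}
Suppose first that $\bar v\ne0$. Then $Q$ is a hypersurface, and Tate's resolution \cite[Theorem 4]{Tat57} of $Q$ over $Q\otimes_kQ$ computes $\HH(Q/k)$ as
\[
Q\otimes_k\textstyle\bigwedge(dy_1,\dots,dy_d)\otimes_k\Gamma(\eta),\qquad\partial(dy_i)=0,\quad\partial\eta^{(n)}=d\bar v\cdot\eta^{(n-1)} .
\]
Here $\Gamma$ denotes divided powers and $\deg\eta=e$. The map to $k\otimes_Qk$ is reduction modulo $(y)$. The reduced differential vanishes because $\bar v\in(y)^2$. So the cycles $dy_1\cdots dy_d\,\eta^{(n)}$, of degree $ne+\sum\deg y_i$, have nonzero images.

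If $\bar v=0$, then $Q$ has as a retract the exterior algebra $Q'=k\oplus k\langle e\rangle[1]$. The normalized Hochschild complex of $Q'$ has zero differential and surjects onto its normalized bar complex. The latter has nonzero homology in each degree $ne$. This proves the claim.

By naturality, the two claims contradict the hypothesis. Hence $\mathfrak a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
Regularity is preserved by flat base change and by adjoining $z$. So (a) implies (b), by Theorem~\ref{thm:main}(2) and Zariski descent. Clearly (b) implies (c), and also K-descent for $I_\bullet^+$.

Assume (c), or assume that $A$ is a $\mathbb Q$-algebra and $I^+_\bullet$ satisfies K-descent. By Lemma~\ref{lem:THH} and Proposition~\ref{prop:cone}, $\HH(C)\dq x$ is bounded above. This property passes to localizations of $A$. Away from $V(I_1)$ the center is trivial, hence regular. Equality of finitely generated Rees algebras and vanishing of Koszul homology are open conditions. It therefore suffices to prove regularity when $A$ is local and $I_1\neq A$.

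Put $B=A/I_1$, and let $k$ and $D$ be as in Proposition~\ref{prop:poly}. We have $\HH(D/k)=\HH(C)\otimes_{\HH(B)}k$, and $\HH(B)$ lives in degree zero. So $\HH(D/k)\dq x$ is bounded above. The augmentation $D\to k$ factors through $D\dq x$. Hence $\HH(D/k)\to k\otimes_Dk$ factors through $\HH(D/k)\dq x$, and it vanishes in large degrees. Proposition~\ref{prop:poly} gives $C=B[y_1,\dots,y_d]$.

Let $w_i=\deg y_i$, lift $y_i$ to $h_i\in I_{w_i}$, and let $J_\bullet\subseteq I_\bullet$ be the filtration generated by the $h_i$ with these weights. Then $I_n=J_n+I_{n+1}$, so $I_n=J_n+I_m$ for all $m\ge n$. If the Rees algebra is generated in degrees at most $c$, then $I_m\subseteq I_1^{\lceil m/c\rceil}$. Krull's intersection theorem gives $I_n=J_n$.

The map $\pi_0R^h\to R$ is therefore surjective. It is an isomorphism modulo $s$, and also after inverting $s$. Since $s$ is a nonzerodivisor on $R$, its kernel satisfies $\mathfrak k=s\mathfrak k$. Since $\pi_0R^h$ is Noetherian, a power of $s$ kills $\mathfrak k$. Thus $\mathfrak k=0$. Now \eqref{eq:rees} with $n=0$ gives
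\[
\pi_1(A\dq h)=\ker(\pi_0R^h_1\to A)=0 .
\]
The $h_i$ lie in the maximal ideal of a Noetherian local ring and their first Koszul homology vanishes. So they form a regular sequence, and (a) holds.\qed

\begin{Example}\label{ex:z}
On $\Spec k[u]$, with $k$ a field, the center $J_n=(u^{\lceil n/2\rceil})$ is regular, and its blowup is a square root stack. Set $I_2=(u^2)$ and $I_n=J_n$ for $n\ne2$. Then $I_\bullet$ is a weighted center with the same square \eqref{eq:square}, so it satisfies K-descent after every flat base change. It is not regular, since $C_0=k$ and the nonzero class of $u$ in $C_1$ has square zero. Hence $z$ cannot be removed from Theorem~\ref{thm:converse}.
\end{Example}

\section{Applications}\label{sec:applications}

\subsection{Higher K-theory of $\overline{\mathcal M}_{1,2}$}
Over $\Z[1/6]$, Inchiostro \cite[Theorem 2.10]{Inc22} identifies $\overline{\mathcal M}_{1,2}$ with a regular weighted blowup, with weights $(4,6)$, of $\cP(2,3,4)$ along the section $x_0^3-x_1^2=x_2=0$. The next result extends \cite[Theorem 1.2]{ACLP26}, which treats $K_0$ over an algebraically closed field.

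\begin{Thm}
For every stack $\cT$ over $\Z[1/6]$, the ring $K_*(\overline{\mathcal M}_{1,2}\times\cT)$ is the quotient of $K_*(\cT)[u^{\pm1},t^{\pm1}]$ by the ideal generated by
\begin{gather*}
(1-u^{-2})(1-u^{-3})(1-u^{-4}),\qquad(1-t)(1-u),\\
(1-t^{-4})(1-t^{-6})+(1-u^{-4})(1-u^{-6}).
\end{gather*}
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:kirwan}(2), the first relation presents $K_*(\cP(2,3,4)\times\cT)$, with $u=[\cO(1)]$. The center is a copy of $\cT$. Line bundles on $\Spec\Z[1/6]$ are trivial, so $i^*$ sets $u=1$ and $p=(1-t^{-4})(1-t^{-6})$. The Koszul complex gives $i_*1=(1-u^{-4})(1-u^{-6})$. Apply Corollary~\ref{cor:keel}, with $Q$ the third polynomial.
\end{proof}

\subsection{The Tangent Complex}
Let $\nu(t)=[\cN]\in K_0(\cX)[t^{\pm1}]$ be the class of the weighted normal bundle.

\begin{Prop}
For every regular weighted blowup,
\[
[\mathbb T_{\tY/\cY}]=\rho\big(0,\ \nu(t)-\nu(1)+t^{-1}-1\big).
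\]
\end{Prop}

\begin{proof}
The complex $\mathbb T_{\cW/\cY}$ is perfect, as one sees on the model. It restricts to $\mathbb T_{\tY/\cY}$ on $\tY$ and to zero on $\cY_-$. On $\cZ$ its class is
\[
[\mathbb T_{\cZ/\cY}]-[\mathbb T_{\cZ/\cW}]=([\mathbb T_{\cX/\cY}]-1)+(\nu(t)+t^{-1}).
\]
The two restrictions form an element of $\Lambda_0$, so this class vanishes at $t=1$. Hence $[\mathbb T_{\cX/\cY}]=-\nu(1)$.
\end{proof}

In the setting of \cite{ACLP26} we have $\Lambda_0=K_0(\cW)$, and $\rho$ and the two projections are pullbacks. Exterior powers are therefore computed componentwise. Applying $\lambda_z$ to the proposition recovers the formula for $\lambda_z(\mathbb T_{\tY/\cY})$ in \cite[Theorem 1.3]{ACLP26}.

\end{document}
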